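# An application of quantum state counting to the rotation problem

Claude

*Autonomous unpublished manuscript*

## Abstract

General Relativity allows matter to rotate rapidly relative to local inertial frames, but no such rotation is seen on large scales. Jones has argued that, for a broad initial wave function, phase interference limits the rms rotation rate at 0.24 s to $2\times10^{-51}$ rad yr$^{-1}$ with 50 e-foldings of inflation, and to $5\times10^{-33}$ rad yr$^{-1}$ with none. We show that this interference does not change the probability of rotation, but that the measure, which Jones takes to be slowly varying, gives a much stronger limit.

On any closed initial 3-geometry with constant mean curvature, the Boltzmann weight of the exact solutions of Einstein's constraints is a Gaussian in the shear times an even log-concave function. Together with Kelvin's theorem, this gives a probability bound that holds at all later times, without an expansion in the rotation or the shear. For a flat initial geometry, the bound on the scale of the visible universe at 0.24 s is of order $7\times10^{-103}$ rad yr$^{-1}$ with 50 e-foldings and $3\times10^{-70}$ rad yr$^{-1}$ with none. Today the values are $3\times10^{-116}$ and $10^{-83}$ rad yr$^{-1}$. The leading coefficient is optimal. The results assume semiclassical state counting and a perfect fluid, and they concern primordial rotation.

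## 1. Introduction

Einstein's equations admit cosmologies with large vorticity. Observations limit the large-scale vorticity of our universe to about $10^{-20}$ rad yr$^{-1}$ [1–3]. The rotation problem [4] is to account for this without special initial conditions.

Hawking and Luttrell [5] obtain isotropy from a particular quantum state. Ellis and Olive [4] show that inflation dilutes rotation. Barrow [6] limits anisotropy by postulating equipartition of energy at the Planck time. Turok and Boyle [7] argue that entropy favors isotropy, using special boundary conditions at the big bang and second-order scalar and tensor perturbations.

The strongest quantum limits that we know of for broad initial states are those of Jones [8, 9]. He expands the action to lowest order in the rms rotation rate, neglects the coupling of vorticity to shear, and takes the width of the first Fresnel zone of the path integral as the limit.

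That work leaves open whether the limit bounds a probability, and what happens when the initial rotation and shear are large. We answer both questions. The Fresnel width is not a probability bound. A probability bound does follow if "broad" means spread over the quantum states of the system. It includes shear and vorticity to all orders, and on the scale of the visible universe it is lower than each of the physically relevant values in [9] by at least eight orders of magnitude.

Our tools are known. They are the quadratic action for vector modes [10], the concavity of fluid entropy (see [11] for its relation to causality), Gaussian comparison for log-concave measures [12–14], and Kelvin's theorem [15]. To our knowledge, the log-concavity of the weight on the Einstein constraints is new, as are the limits that follow from it.

Section 2 states the assumptions. Section 3 treats phase interference. Section 4 gives the weight of a rotating cosmology, and section 5 gives the general bounds. Section 6 gives the maximum rotation as a function of time, and section 7 discusses it. Appendix A gives the background cosmology, and appendices B–F contain the proofs.

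We set $c=k_B=1$ and keep $G$ and $\hbar$.

## 2. Quantum gravity

In place of a complete theory of quantum gravity we make three assumptions.

**(i) Matter.** On the initial surface the matter is a perfect fluid with no chemical potential. Its pressure $p(T)$ is smooth for $T>0$ and vanishes as $T\to0$. Its entropy density is $s=dp/dT>0$, its energy density is $\rho=Ts-p$, and $0<dp/d\rho\le1$. Any vacuum energy is included in $\Lambda$.

**(ii) Counting.** Fix a closed oriented 3-geometry $(\Sigma,g)$ and a constant expansion rate $H$. The extrinsic curvature is $Hg_{ij}+\sigma_{ij}$. The shear $\sigma$ ranges over an arbitrary $n$-dimensional space $\mathcal V$ of smooth symmetric trace-free tensors, which serves as a cutoff.

The shear is proportional to the trace-free momentum conjugate to the metric, so we give it Lebesgue measure $d\sigma$. The constraints determine the energy and momentum densities of the matter, and hence its total entropy $S(\sigma)$. We take the number of quantum states in $d\sigma$ to be proportional to $e^{S(\sigma)}d\sigma$, and we call the normalized measure $\mu$.

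**(iii) Evolution.** As in [9], only classical 4-geometries are retained. The matter evolves as a smooth barotropic perfect fluid with $\rho+p>0$, whose equation of state continues the initial one.

Let $\psi_j$ be the components of the initial wave function in a basis of the $\mathcal D$ states counted in (ii). We call the wave function *broad, with tuning $D\ge0$*, if $|\psi_j|^2\le e^D/\mathcal D$ for every $j$. The phases are arbitrary. The resulting distribution $\nu$ of the shear satisfies

$$\nu\le e^{D}\mu . \tag{1}$$

Only (1) is used below. Mixed states are therefore allowed, and any further factor in the measure can be charged to $D$.

Almost every wave function is broad. For a uniformly random unit vector, $|\psi_j|^2>z$ has probability $(1-z)^{\mathcal D-1}$. A union bound then shows that $D=\ln(4\ln\mathcal D)$ suffices with probability at least $1-1/\mathcal D$. For $\ln\mathcal D\sim10^{90}$, this gives $D<210$.

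## 3. Path integrals and phase interference

The calculation in [9] uses an action quadratic in the rotation. At that order the path integral can be done exactly. Each real transverse mode $q$, with comoving wave number $k$ on a flat background with scale factor $a$, has the action [10, equations (19) and (28)]

$$I=\frac12\int M\dot q^{\,2}\,dt,\qquad \frac1M=\frac1{a^5(\rho+p)}+\frac{16\pi G}{a^3k^2}. \tag{2}$$

The vorticity amplitude is $kP/[2a^5(\rho+p)]$, where $P=M\dot q$. The Hamiltonians $P^2/2M(t)$ at different times commute, so

$$\psi_f(P)=e^{-i\Theta P^2/2\hbar}\,\psi_i(P),\qquad \Theta=\int_{t_i}^{t_f}\frac{dt}{M}. \tag{3}$$

The amplitude for a final displacement $q$ is

$$\tilde\psi_f(q)=\frac1{\sqrt{2\pi\hbar}}\int\psi_i(P)\,e^{i(Pq-\Theta P^2/2)/\hbar}\,dP. \tag{4}$$

At $q=0$ this has the form of the integral in [9], with a saddlepoint at zero rotation and a Fresnel width $P_F=(\hbar/\Theta)^{1/2}$. At other values of $q$, however, the saddlepoint is at $P=q/\Theta$. The probability of rotation includes all values of $q$, and (3) gives $|\psi_f(P)|^2=|\psi_i(P)|^2$.

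For example, let $|\psi_i(P)|^2$ be a Gaussian with standard deviation $\delta P$. The probability of lying in the Fresnel zone is at most $(2/\pi)^{1/2}P_F/\delta P$ at every time, whatever the value of $\Theta$. This tends to zero as the wave function becomes broader.

Thus a wave function that is merely broad as a function of the rotation rate gives no limit. A limit can come instead from the number of states at each rotation rate.

## 4. Exact weight of a rotating cosmology

Write $|\sigma|^2=\sigma_{ij}\sigma^{ij}$, and let $\mathcal R$ be the scalar curvature of $g$. Einstein's constraints give the energy and momentum densities of the matter as

$$E=E_0-\frac{|\sigma|^2}{16\pi G},\qquad J_i=-\frac{\nabla^j\sigma_{ij}}{8\pi G},\qquad E_0=\frac{\mathcal R+6H^2-2\Lambda}{16\pi G}. \tag{5}$$

We suppose that $E_0>0$ everywhere. Let $T_0$, $p_0$ and $s_0$ belong to a fluid at rest with density $E_0$. They may depend on position.

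Let $\mathcal K$ be the set of $\sigma\in\mathcal V$ for which $E>|J|$ everywhere. Each $\sigma\in\mathcal K$ determines a unique temperature $T$ and velocity $v$, with Lorentz factor $\gamma$ (appendix B). It therefore determines an exact solution of the constraints. The measure $\mu$ is supported on $\mathcal K$. Define

$$S(\sigma)=\int\gamma s\,dV,\qquad S_0=S(0),\qquad \|\sigma\|^2=\int\frac{|\sigma|^2}{8\pi GT_0}\,dV. \tag{6}$$

**Lemma.** *The set $\mathcal K$ is bounded, convex and symmetric. The function $\Phi(\sigma)=S(\sigma)+\frac12\|\sigma\|^2$ is even and concave on $\mathcal K$.*

The proof is in appendix B. The weight $e^S$ is thus the Gaussian $e^{-\|\sigma\|^2/2}$ times an even log-concave function. This holds up to the boundary of $\mathcal K$, where the fluid approaches the speed of light.

## 5. Bounds without a saddlepoint approximation

For a Lipschitz vector field $\xi$, let $(L\xi)_{ij}=\nabla_{(i}\xi_{j)}-\frac13g_{ij}\nabla\cdot\xi$. Integrating (5) by parts gives

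$$Q[\xi]\equiv\int J\cdot\xi\,dV=\frac1{8\pi G}\int\sigma\cdot L\xi\,dV. \tag{7}$$

When $\xi$ rotates a region, $Q[\xi]$ is the angular momentum of that region. For fields $\xi_1,\dots,\xi_m$, let $Q$ be the vector with components $Q[\xi_\alpha]$, and put

$$C_{\alpha\beta}=\frac1{8\pi G}\int T_0\,L\xi_\alpha\cdot L\xi_\beta\,dV. \tag{8}$$

Let $\|C\|$ be the largest eigenvalue of $C$.

**Theorem 1.** *For every initial 3-geometry, every cutoff $\mathcal V$, and every $\nu$ satisfying (1),*

$$\big(\mathbb E_\nu|Q|^2\big)^{1/2}\le\sqrt{\operatorname{tr}C}+\sqrt{2D\|C\|}. \tag{9}$$

*For each $x>0$, with probability at least $1-e^{-x}$,*

$$|Q|\le\sqrt{\operatorname{tr}C}+\sqrt{2(D+x)\|C\|}. \tag{10}$$

The proof is in appendix C. The bounds do not depend on the cutoff, and they depend on the equation of state only through $T_0$. Because they hold for each 3-geometry separately, no measure on 3-geometries is needed.

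To reach later times we use circulation. Define $h$ by $dh/h=dp/(\rho+p)$, with $h=T$ initially. Let $w_\mu=hu_\mu$, where $u$ is the 4-velocity. For a 1-form $A$ carried along the flow lines,

$$\Gamma[A]=\int A\wedge\mathrm dw \tag{11}$$

has the same value on every hypersurface that the flow crosses once. The 2-form $\mathrm dw$ is $2h$ times the vorticity, so $\Gamma$ is a weighted flux of rotation relative to inertial frames.

Given $A_1,\dots,A_m$, let $\Gamma$ be the vector with components $\Gamma[A_\alpha]$. Put $X_\alpha=\operatorname{curl}A_\alpha$ on $\Sigma$, and use $\xi_\alpha=X_\alpha/s_0$ in (8). We need two further constants:

- $X_*$ is the supremum of $T_0|\sum_\alpha\lambda_\alpha X_\alpha|/s_0$ over $\Sigma$ and over unit vectors $\lambda$.
- $b$ is the least number such that $|\sigma|^2/(16\pi GE_0)$ and $|J|^2/E_0^2$ are both at most $b\|\sigma\|^2$ everywhere, for all $\sigma\in\mathcal V$.

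**Theorem 2.** *Assume (1). Let $x>0$ and $\tau=2(n+D+x)$, and suppose $8b\tau\le1$. With probability at least $1-2e^{-x}$, throughout the smooth evolution,*

$$|\Gamma|\le\sqrt{\operatorname{tr}C}+\sqrt{2(D+x)\|C\|}+3X_*\sqrt{b\tau^3}. \tag{12}$$

The proof is in appendix D. The last term bounds all nonlinear corrections.

## 6. Maximum large-scale rotation as a function of cosmic time

Now let the initial geometry be a flat torus, so that $T_0$ is a constant $T_i$. Let $\mathcal V$ contain all Fourier modes with proper wave number at most $k_c$, where $k_c^2\le8\pi GE_0$. Label the flow lines by their initial proper coordinates $y$.

We label later surfaces of constant density by the scale factor $a$, defined by $d\rho=-3(\rho+p)\,da/a$. The value $a_i$ corresponds to the density $E_0$, and $a=1$ today.

Take a ball of comoving radius $r$ that fits in the torus. Its initial radius is $R=a_ir$. We average over it with the normalized weight

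$$W(y)=\frac{105}{32\pi R^3}\left(1-\frac{|y|^2}{R^2}\right)^2,\qquad |y|\le R. \tag{13}$$

The mean rotation rate about a unit vector $e$ is defined as

$$\bar\omega\cdot e=\frac{a_i^2}{2ha^2}\,\Gamma[W\,e\cdot\mathrm dy]. \tag{14}$$

This is the weighted flux of vorticity through material surfaces, divided by their area in isotropic expansion. When the expansion is isotropic, it is the weighted average of the vorticity vector. Let $\langle\omega\rangle$ be the rms of $|\bar\omega|$ over any fixed finite set of centers for the ball, as dense as desired.

**Theorem 3.** *Assume (1). Let $x>0$ and $\tau=2(n+D+x)$, and suppose $8n\tau\le S_0$. With probability at least $1-2e^{-x}$, on all surfaces of constant density crossed once by the smooth flow,*

$$\langle\omega\rangle\le\omega_*(a)\left[1+\sqrt{\tfrac23(D+x)}+\varepsilon\right], \tag{15}$$

*where*

$$\omega_*(a)=\frac1{4\pi G(\rho+p)a^5}\left(\frac{1575\,GT_i\,a_i^3}{8\,r^7}\right)^{1/2},\qquad \varepsilon=3\left(\frac{GT_i\,n\tau^3}{R\,S_0}\right)^{1/2}. \tag{16}$$

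The proof is in appendix E. Appendix F shows that $\omega_*$ is attained asymptotically as the rms value for $D=0$, so its coefficient cannot be lowered.

Table 1 evaluates (16) for the present radius $r_0$ of the visible universe, with the cosmology of [9]. Without inflation, the initial surface is at $10^{-34}$ s. With $N$ e-foldings, $a_i$ is smaller by $e^{-N}$, so $\omega_*$ is smaller by $e^{-3N/2}$.

**Table 1.** $\omega_*$ in rad yr$^{-1}$, for $r=r_0$ and $T_i=10^{-4}$ of the Planck temperature. Parentheses give the limits in tables 1 and 2 of [9] for the physical decay laws, $\omega\propto a^{-1}$ in the radiation era and $\omega\propto a^{-2}$ in the matter era. Reference [9] has no valid entry for the first row.

| Time | $a$ | No inflation | $N=50$ | $N=55$ | $N=60$ |
|---|---|---|---|---|---|
| $10^{-34}$ s | $2\times10^{-27}$ | $1\times10^{-53}$ | $4\times10^{-86}$ | $2\times10^{-89}$ | $1\times10^{-92}$ |
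| $2.4\times10^{-11}$ s | $10^{-15}$ | $3\times10^{-65}$ ($3\times10^{-13}$) | $7\times10^{-98}$ ($1\times10^{-31}$) | $4\times10^{-101}$ ($1\times10^{-33}$) | $2\times10^{-104}$ ($8\times10^{-36}$) |
| 0.24 s | $10^{-10}$ | $3\times10^{-70}$ ($5\times10^{-33}$) | $7\times10^{-103}$ ($2\times10^{-51}$) | $4\times10^{-106}$ ($5\times10^{-57}$) | $2\times10^{-109}$ ($2\times10^{-60}$) |
| $5\times10^4$ yr | $3\times10^{-4}$ | $5\times10^{-77}$ ($8\times10^{-58}$) | $1\times10^{-109}$ ($3\times10^{-76}$) | $8\times10^{-113}$ ($7\times10^{-82}$) | $4\times10^{-116}$ ($5\times10^{-97}$) |
| $3.8\times10^5$ yr | $9\times10^{-4}$ | $9\times10^{-78}$ ($7\times10^{-60}$) | $2\times10^{-110}$ ($4\times10^{-77}$) | $1\times10^{-113}$ ($3\times10^{-81}$) | $8\times10^{-117}$ ($2\times10^{-81}$) |
| $10^{10}$ yr | 0.76 | $2\times10^{-83}$ ($9\times10^{-75}$) | $5\times10^{-116}$ ($5\times10^{-90}$) | $3\times10^{-119}$ ($4\times10^{-94}$) | $2\times10^{-122}$ ($2\times10^{-94}$) |
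| Today | 1 | $1\times10^{-83}$ ($4\times10^{-75}$) | $3\times10^{-116}$ ($2\times10^{-90}$) | $2\times10^{-119}$ ($1\times10^{-94}$) | $9\times10^{-123}$ ($6\times10^{-95}$) |

For a typical wave function, with $D=210$ and $x=10$, the bracket in (15) is about 13. The correction $\varepsilon$ is below $0.02$ for $n$, $D$ and $x$ up to $10^{30}$ without inflation, and up to $10^5$ with inflation (appendix A).

Without inflation, the bound remains below every corresponding value in [9] even for $D=x=10^{16}$. The squared amplitudes may then exceed their uniform value by a factor $\exp(10^{16})$.

## 7. Discussion

Table 1 shows that inflation is not needed to make primordial rotation small. By the momentum constraint, rotation requires shear. By the Hamiltonian constraint, shear takes energy from the matter and so lowers the number of states. A typical state gives each shear mode an energy of about $T_i/2$, out of a total of order $T_iS_0$. Rapid rotation is therefore the finely tuned case.

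The bound vanishes for a Killing field, in agreement with the known vanishing of the angular momentum of a closed universe [16]. Inflation lowers the bound further, by the dilution described in [4].

The result has four limitations.

First, assumption (ii) is semiclassical and is not derived from a theory of quantum gravity. Our meaning of "broad" also differs from that in [9]. Section 3 shows that some such change is necessary.

Second, the initial 3-geometry is given. Theorems 1 and 2 allow any geometry, but table 1 uses a flat one, as does [9]. We do not explain flatness or homogeneity.

Third, a limit on large-scale rotation needs a scale, which [9] does not specify. Here $\omega_*\propto r^{-7/2}$, and it stays below all the parenthesized values in table 1 for $r\ge r_0/200$.

Fourth, we bound only rotation inherited from the initial state. Shocks, free-streaming particles [17] and thermal stresses [18] lie outside assumption (iii), and can sustain or create vorticity. The inflationary columns also idealize reheating as part of one barotropic law. At first order in the rotation, the same decay law holds for any matter without anisotropic stress.

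## Data availability statement

All numerical values are evaluations of closed formulas with published parameters.

## Appendix A. Background cosmology

We use the parameters of [9]: $H_0=6.92\times10^{-11}$ yr$^{-1}$, $\Omega_m=0.311$, $\Omega_r=9.18\times10^{-5}$, $r_0=4.65\times10^{10}$ yr, and Planck time $T^*=1.7\times10^{-51}$ yr. After inflation,

$$4\pi G(\rho+p)a^5=H_0^2\left(\tfrac32\Omega_ma^2+2\Omega_ra\right).$$

The chosen temperature gives $GT_i=10^{-4}T^*$. It exceeds the radiation temperature at $10^{-34}$ s, and it is near the temperature at which radiation would match the inflationary vacuum energy of [9]. With $a_i=2\times10^{-27}e^{-N}$, equation (16) becomes

$$\omega_*=\frac{5.0\times10^{-84}\,e^{-3N/2}}{\tfrac32\Omega_ma^2+2\Omega_ra}\ \text{rad yr}^{-1}.$$

For $N=0$ we have $R=0.88$ m, $GT_i/R<2\times10^{-39}$ and $S_0>10^{88}$. Hence $\varepsilon^2<1.8\times10^{-126}\,n\tau^3$.

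For $N\le60$, the radius $R$ is at least $4.7\times10^8$ Planck lengths. Radiation with at least three degrees of freedom has $s_0\ge(T_i/\hbar)^3$, so $S_0>8\times10^{14}$. Hence $\varepsilon^2<3\times10^{-27}\,n\tau^3$.

These estimates give the ranges quoted in section 6, and $8n\tau\le S_0$ holds throughout them.

## Appendix B. Concavity of the entropy

**Fluid states.** A perfect fluid has $E=(\rho+p)\gamma^2-p$ and $J=(\rho+p)\gamma^2v$. These relations are equivalent to

$$v=\frac{J}{E+p},\qquad \rho+\frac{|J|^2}{E+p(\rho)}=E. \tag{B.1}$$

Assumption (i) gives $p\le\rho$, so $E-|J|=(\rho-|v|p)/(1+|v|)>0$.

Conversely, suppose $E>|J|$. The left side of the second equation in (B.1) is less than $E$ at $\rho=0$ and at least $E$ at $\rho=E$. Its derivative is $1-|v|^2\,dp/d\rho>0$. There is therefore a unique root in $(0,E]$, and it depends smoothly on $(E,J)$. In particular, $\rho\le E\le E_0$, so

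$$T\le T_0,\qquad \gamma/T\ge1/T_0. \tag{B.2}$$

**A variational formula.** For any trial temperature $T'$ and velocity $v'$, we claim that

$$\gamma s\le\frac{\gamma'}{T'}\left(E+p'-v'\cdot J\right), \tag{B.3}$$

where $p'=p(T')$. Equality holds for $(T',v')=(T,v)$, by direct substitution.

Let $\chi$ be the relative rapidity of the 4-velocities $u$ and $u'$, and let $T^{\mu\nu}$ be the stress tensor of the actual state. Define

$$Y^\mu=-u'_\nu T^{\mu\nu}+p'u'^\mu-T's\,u^\mu=s(T\cosh\chi-T')\,u^\mu+(p'-p)\,u'^\mu.$$

Inequality (B.3) says that the time component of $Y$ in the frame of the initial surface is nonnegative. It suffices to show that $Y$ is future causal or zero.

Since $d\ln s/d\ln T=d\rho/dp\ge1$, the ratio $s/T$ is nondecreasing. Integrating $dp=s\,dT$ gives $p'-p\ge s(T'^2-T^2)/2T$, for either sign of $T'-T$.

In the rest frame of $u$, take $u'$ along the first axis and put $z=e^{\pm\chi}$. Then

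$$Y^0\pm Y^1=s\left[\tfrac12T(z+z^{-1})-T'\right]+(p'-p)z\ \ge\ \frac{s\,(T-zT')^2}{2zT}\ \ge\ 0.$$

The other components vanish, so (B.3) follows.

**Proof of the lemma.** At each point, $E-|J|$ is a concave even function of $\sigma$. Hence $\mathcal K$ is convex and symmetric. It is bounded because $|\sigma|^2<16\pi GE_0$.

By (B.2), the minimum of the right side of (B.3) is attained among trial states with $\gamma'/T'\ge1/T_0$. Using (5), at each point we have

$$\gamma s+\frac{|\sigma|^2}{16\pi GT_0}=\min_{\gamma'/T'\ge1/T_0}\left\{\frac{\gamma'}{T'}\left(E_0+p'-v'\cdot J\right)-\left(\frac{\gamma'}{T'}-\frac1{T_0}\right)\frac{|\sigma|^2}{16\pi G}\right\}.$$

Since $J$ is linear in $\sigma$, each expression in braces is concave in $\sigma$. So is their minimum, and so is its integral $\Phi$. Reversing $\sigma$ reverses $v$ and leaves $T$ unchanged, so $\Phi$ is even. ∎

## Appendix C. Proof of theorem 1

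We use Prékopa's theorem that the convolution of two integrable log-concave functions on $\mathbb R^n$ is log-concave [12]. The comparison with a Gaussian is in the manner of [13], and the step from linear to quadratic functions follows [14].

Let $(\cdot,\cdot)$ be the inner product belonging to the norm in (6). For $\lambda\in\mathbb R^m$, let $\eta$ be the orthogonal projection of $T_0\sum_\alpha\lambda_\alpha L\xi_\alpha$ onto $\mathcal V$. By (7) and (8),

$$\lambda\cdot Q=(\sigma,\eta),\qquad \|\eta\|^2\le\lambda^{\mathsf T}C\lambda.$$

Put $\varphi(\sigma)=e^{-\|\sigma\|^2/2}$. Let $F=e^\Phi$ on $\mathcal K$ and $F=0$ elsewhere. Completing the square gives

$$\mathbb E_\mu e^{\lambda\cdot Q}=e^{\|\eta\|^2/2}\,\frac{(\varphi*F)(\eta)}{(\varphi*F)(0)}.$$

By the lemma and Prékopa's theorem, $\varphi*F$ is even and log-concave, so it is largest at zero. Therefore

$$\mathbb E_\mu e^{\lambda\cdot Q}\le e^{\lambda^{\mathsf T}C\lambda/2}.$$

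If $C=0$, then $Q=0$ and there is nothing to prove. Otherwise take $0<\theta<1/\|C\|$, and average over a centered Gaussian $\lambda$ with covariance $\theta$ times the identity. Using (1) and $-\ln(1-z)\le z/(1-z)$, we obtain

$$\ln\mathbb E_\nu e^{\theta|Q|^2/2}\le D-\tfrac12\ln\det(1-\theta C)\le D+\frac{\theta\operatorname{tr}C}{2(1-\theta\|C\|)}. \tag{C.1}$$

Jensen's inequality gives

$$\mathbb E_\nu|Q|^2\le\frac{2D}{\theta}+\frac{\operatorname{tr}C}{1-\theta\|C\|}.$$

The infimum over $\theta$ is the square of the right side of (9).

For $z>\sqrt{\operatorname{tr}C}$, choose $\theta\|C\|=1-\sqrt{\operatorname{tr}C}/z$. Markov's inequality and (C.1) give

$$\nu(|Q|>z)\le\exp\left[D-\frac{(z-\sqrt{\operatorname{tr}C})^2}{2\|C\|}\right],$$

which proves (10). ∎

## Appendix D. Proof of theorem 2

**Conservation.** Euler's equation for a barotropic fluid is $u^\mu(\mathrm dw)_{\mu\nu}=0$ [15]. Since $\mathrm dw$ is also closed, it descends to a 2-form on the space of flow lines. Hence (11) is independent of the hypersurface.

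On the initial surface, $w_i=T\gamma v_i=J_i/(\gamma s)$. Integration by parts gives $\Gamma[A]=\int X\cdot w\,dV$, and so

$$\Gamma[A]-Q[X/s_0]=\int\frac{X\cdot w}{s_0}\,(s_0-\gamma s)\,dV. \tag{D.1}$$

Taking $T'=T_0$ and $v'=0$ in (B.3) shows that $s_0-\gamma s\ge0$. Its integral is the entropy deficit $\Delta=S_0-S(\sigma)$. Applying (D.1) to $\sum_\alpha\lambda_\alpha A_\alpha$ for each unit vector $\lambda$ gives

$$|\Gamma-Q|\le X_*\,\Delta\,\sup_\Sigma\frac{|w|}{T_0}. \tag{D.2}$$

**The entropy deficit.** By the lemma, $\Phi\le\Phi(0)=S_0$. Thus $\Delta=S_0-\Phi+\frac12\|\sigma\|^2$ is convex, vanishes at zero, and satisfies $\Delta\ge\frac12\|\sigma\|^2$.

Convexity gives $\Delta(\sigma/2)\le\Delta(\sigma)/2$, and therefore

$$\int_{\mathcal K}e^{-\Delta/2}d\sigma\le\int_{\mathcal K}e^{-\Delta(\sigma/2)}d\sigma\le2^n\int_{\mathcal K}e^{-\Delta}d\sigma.$$

That is, $\mathbb E_\mu e^{\Delta/2}\le2^n$. It follows that

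$$\nu(\Delta>\tau)\le2^ne^{D-\tau/2}\le e^{-x}.$$

**The velocity.** Suppose $\Delta\le\tau$. Then $b\|\sigma\|^2\le2b\tau\le\frac14$, so $E\ge\frac34E_0$ and $|J|\le E_0\sqrt{2b\tau}$. By (B.1),

$$|v|\le\tfrac43\sqrt{2b\tau}\le\tfrac23,\qquad \gamma\le3/\sqrt5.$$

Since $T\le T_0$, this gives $|w|\le3T_0\sqrt{b\tau}$. Equation (D.2) then gives $|\Gamma-Q|\le3X_*\sqrt{b\tau^3}$. Combining this event with (10) proves (12). ∎

## Appendix E. Proof of theorem 3

**The matrix $C$.** For $A=W\,e\cdot\mathrm dy$, the field $X_e=\nabla W\times e$ is Lipschitz and divergence-free. Plancherel's theorem and the spherical symmetry of $W$ give

$$\int LX_e\cdot LX_f\,d^3y=\frac12\int\nabla X_e\cdot\nabla X_f\,d^3y=\frac{e\cdot f}{3}\int(\nabla^2W)^2\,d^3y.$$

With $z=|y|/R$, we have $\nabla^2W=105(20z^2-12)/(32\pi R^5)$ inside the ball, and $\int_0^1(20z^2-12)^2z^2dz=64/7$. Hence

$$\int(\nabla^2W)^2d^3y=\frac{1575}{4\pi R^7},\qquad \sup|\nabla W|=\frac{35}{4\sqrt3\,\pi R^4}.$$

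For one center and three orthonormal axes, it follows that

$$\operatorname{tr}C=\frac{T_i}{8\pi Gs_0^2}\,\frac{1575}{4\pi R^7},\qquad \|C\|\le\tfrac13\operatorname{tr}C,\qquad X_*\le\frac{T_i}{s_0}\sup|\nabla W|. \tag{E.1}$$

For $\ell$ centers, use all $3\ell$ forms, each divided by $\sqrt\ell$. The trace is unchanged, and both inequalities persist by the Cauchy–Schwarz inequality.

**The constant $b$.** Let the torus have volume $V$. There are $n/5$ wave vectors in $\mathcal V$. Applying the Cauchy–Schwarz inequality to the Fourier series shows that $|\sigma|^2$ and $|\nabla\cdot\sigma|^2/k_c^2$ are both at most

$$\frac{n}{5V}\int|\sigma|^2dV=\frac{8\pi GT_i\,n}{5V}\,\|\sigma\|^2.$$

Since $k_c^2\le8\pi GE_0$, this gives $b\le nT_i/(5E_0V)$. Also $S_0=V(E_0+p_0)/T_i\le2E_0V/T_i$. Hence $b\le n/S_0$, and theorem 2 applies.

By (E.1), the last term of (12) divided by $\sqrt{\operatorname{tr}C}$ is at most $2.2\,[GT_in\tau^3/(RS_0)]^{1/2}$, which is less than $\varepsilon$.

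**Time dependence.** The definitions of $h$ and $a$ imply that $a^3(\rho+p)/h$ is constant. Its value is $s_0a_i^3$. Equation (14) therefore gives

$$\langle\omega\rangle=\frac{s_0a_i^5}{2(\rho+p)a^5}\,|\Gamma|.$$

Substituting (12), (E.1) and $R=a_ir$ gives (15) and (16). ∎

## Appendix F. Sharpness

Keep the flat geometry, $\mathcal V$ and $p(\rho)$ fixed, and take $\nu=\mu$. From (B.1) and (B.3), the expansion of the entropy deficit about $\sigma=0$ is

$$\Delta=\tfrac12\|\sigma\|^2+\int\frac{|J|^2}{2T_i(E_0+p_0)}\,dV+O(\sigma^4). \tag{F.1}$$

Replace $s$ by $\kappa s$ and $T$ by $T/\kappa$, and let $\kappa\to\infty$. This is the limit of large entropy, and in it $\varepsilon\to0$. After $\sigma$ is rescaled by $\sqrt\kappa$, the measure converges, with its moments, to the Gaussian defined by the quadratic part of (F.1). Dominated convergence applies because $\Delta\ge\frac12\|\sigma\|^2$.

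The quadratic form separates scalar, vector and tensor modes, and $LX_e$ contains only vector modes. A vector mode with proper wave number $k$ has $\int|\nabla\cdot\sigma|^2dV=\frac12k^2\int|\sigma|^2dV$. Its contribution to the variance of $Q$ is thus its contribution to $C$ multiplied by

$$\left[1+\frac{k^2}{16\pi G(E_0+p_0)}\right]^{-1}.$$

Now choose $R^{-1}\ll k_c\ll(GE_0)^{1/2}$. This factor tends to one for all retained modes. The part of $C$ above the cutoff tends to zero, because $LX_e$ is square integrable. Equality is therefore approached in (9), and the limiting distribution of $\langle\omega\rangle/\omega_*$ has mean square tending to one.
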